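\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arccosh}{arccosh}
\newcommand{\wt}{\widetilde}
\newcommand{\ve}{\varepsilon}
\newcommand{\FF}{\mathbf F}

\begin{document}
\title{Global Asymptotics of the Meixner Polynomials\\ via the Hypergeometric Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang and Wong [Asymptot. Anal. {\bf 75} (2011), 211--231] obtained, by Riemann--Hilbert analysis, two Airy-type formulas which together describe the Meixner polynomials of large degree in the whole complex plane. We give an elementary proof of these formulas. It consists of the Liouville--Green approximation along three straight paths, applied to the hypergeometric equation in the parameter $c$, followed by the maximum modulus principle. The errors are uniform, and we identify a factor which has to be retained at points exponentially close to the first nodes of orthogonality.
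\end{abstract}

\noindent{\bf AMS Subject Classification:} Primary 41A60; Secondary 33C45, 34E20.

\noindent{\bf Keywords:} Meixner polynomials; global asymptotics; Liouville--Green approximation; Airy function.

\section{Introduction}

This paper is concerned with Meixner polynomials of large degree and complex argument. Their asymptotics enter, for example, Johansson's analysis of a planar growth model \cite{Jo}. The polynomials
\begin{equation}\label{meixner}
m_n(x;\beta,c)=(\beta)_n\,{}_2F_1(-n,-x;\beta;1-c^{-1}),\qquad \beta>0,\quad 0<c<1,
\end{equation}
are orthogonal with respect to the masses $c^k(\beta)_k/k!$ at the nodes $k=0,1,2,\dots$. Their monic form is $\pi_n(x)=(1-c^{-1})^{-n}m_n(x;\beta,c)$.

For negative $x/n$ and integer $\beta$, an asymptotic formula was found by Maejima and Van Assche \cite{MV}. For $x/n$ in compact subsets of $(0,\infty)$, Jin and Wong \cite{JW} derived expansions in parabolic cylinder functions from a contour integral. Aptekarev and Tulyakov \cite{AT} have studied the polynomials and their Christoffel--Darboux kernels under various growth relations between $x$ and $n$. The result that concerns us is due to Wang and Wong \cite[Theorem 5.1]{WW}; see \cite{WW0} for their earlier local formulas. For $1\le\beta<2$, it describes $\pi_n(nz-\beta/2)$ by one formula inside a thin rectangle and by another outside it. The only proof known to us is the original one. It transforms a matrix interpolation problem into a Riemann--Hilbert problem, constructs a parametrix, estimates the jumps on eight kinds of arcs, and applies a theorem on problems with nearly trivial jumps.

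Our proof rests on the fact that $\pi_n$, suitably normalized, satisfies a hypergeometric equation as a function of $c$. This equation has one turning point. Its recessive solutions can be estimated along three fixed straight paths, for all $z$ near the interval filled by the zeros, apart from two small discs. The origin $z=0$ is an ordinary value of the parameter in these estimates, and the gamma function which governs $\pi_n$ there is simply a normalizing constant. The maximum modulus principle then supplies the two discs, where the Airy functions are needed, and all the rest of the plane. We quote only classical hypergeometric and gamma function identities, Stirling's formula, and basic properties of $\Ai$. No turning point theorem is used.

Two of the ideas are borrowed. A differential equation in the parameter was used by Dunster \cite{Du} for the Charlier polynomials. The device of defining the coefficients of $\Ai$ and $\Ai'$ exactly, and estimating them on a loop around the turning point, comes from Boyd \cite{Bo} and from Dunster, Gil and Segura \cite{DGS}. We apply it in the parameter $z$ instead of the independent variable. The form of the final result, including the functions $\phi$, $\wt\phi$ and $D$, is that of \cite{WW}, but no result of that paper is assumed.

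Section 2 contains the differential equation and the exact relations among its solutions. Section 3 collects the functions that appear in the approximations, and the estimates are proved in Section 4. The theorem is stated and proved in Section 5, where we also make its error term precise and compare it with \cite{WW}.

\section{Formulation of the differential equation}

As in \cite{WW}, the parameters $c\in(0,1)$ and $\beta\in[1,2)$ are fixed. We write $X\simeq Y$ if $X=Y[1+O(1/n)]$ uniformly on the set under consideration. Put
\begin{equation}
x:=nz-\beta/2,\qquad \theta:=\pi x,\qquad M:=x+\beta/2=nz,\qquad N:=n+\beta/2,\qquad y:=M/N,
\end{equation}
and let $\FF(A,B;C;t):={}_2F_1(A,B;C;t)/\Gamma(C)$, which is entire in $A$, $B$ and $C$.

Pfaff's transformation turns (\ref{meixner}) into $(1-c)^n\pi_n(x)=(-1)^n(\beta)_n\,{}_2F_1(-n,x+\beta;\beta;1-c)$. This polynomial in $c$ solves the hypergeometric equation with parameters $-n$, $x+\beta$, $x-n+1$. By the Chu--Vandermonde sum it equals $x(x-1)\cdots(x-n+1)$ at $c=0$. Hence
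\begin{equation}\label{piF}
(1-c)^n\pi_n(x)=\Gamma(x+1)\,\FF(-n,x+\beta;x-n+1;c).
\end{equation}
Here and below, integer values of $x$ are covered by continuity.

We now replace $c$ by a complex variable $t=e^{2\tau}$ and consider
\begin{equation}\label{ode}
\frac{d^2u}{d\tau^2}=(N^2\rho^2+g)u,\qquad
\rho^2:=\frac{(1-y)^2-(1+y)^2t}{1-t},\qquad g:=\frac{\beta(\beta-2)t}{(1-t)^2}.
\end{equation}
This is Riemann's equation with exponents $\pm(M-N)/2$ at $t=0$, $\pm(M+N)/2$ at $t=\infty$, and $\beta/2$, $1-\beta/2$ at $t=1$. It is symmetric in $M$ and $N$, and it has the solutions
\begin{align*}
u_0(t)&:=t^{(M-N)/2}(1-t)^{\beta/2}\,\FF(-n,x+\beta;M-N+1;t),\\
\wt u_0(t)&:=t^{(N-M)/2}(1-t)^{\beta/2}\,\FF(-x,n+\beta;N-M+1;t),\\
u_\pm(t)&:=t^{-(M+N)/2}(1-1/t)^{\beta/2}\,\FF(x+\beta,n+\beta;M+N+1;1/t),\qquad \pm\im t>0.
\end{align*}
Let $u_\pm(c)$ denote the boundary values. With $K:=\sqrt{2\pi N}\,M^MN^Ne^{-M-N}$, define
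\begin{equation}\label{fh}
\begin{aligned}
f&:=\frac{2\pi Ku_0(c)}{\Gamma(n+1)\Gamma(n+\beta)},&\qquad h_\pm&:=e^{\pm i\pi N}Ku_\pm(c),\\
\wt f&:=\frac{2\pi K\wt u_0(c)}{\Gamma(x+1)\Gamma(x+\beta)},& \wt h_\pm&:=e^{\pm i\pi M}Ku_\pm(c).
\end{aligned}
\end{equation}
These functions of $z$ are analytic off $(-\infty,0]$. Moreover $h_-(\bar z)=\overline{h_+(z)}$, and likewise for $\wt h_\pm$.

\begin{prop}
We have
\begin{gather}
if=h_+-h_-,\qquad i\wt f=\wt h_+-\wt h_-,\label{con1}\\
(-1)^nf=\wt f\cos\theta-(\wt h_++\wt h_-)\sin\theta,\label{con2}\\
f=-i(1-e^{2i\theta})h_++(-1)^ne^{i\theta}\wt f.\label{con3}
\end{gather}
\end{prop}

\begin{proof}
Kummer's connection formula \cite[(15.8.2)]{NIST} states that, for $|\arg(-t)|<\pi$,
\[
\frac{\sin\pi(B-A)}{\pi}\,\FF(A,B;C;1/t)=\frac{(-t)^A\,\FF(A,A-C+1;A-B+1;t)}{\Gamma(B)\Gamma(C-A)}-(A\leftrightarrow B).
\]
Take $A=x+\beta$, $B=n+\beta$, $C=M+N+1$ and $-t=e^{\mp i\pi}t$. This gives
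\[
2\sin\pi(N-M)\,Ku_\pm(c)=e^{\mp i\pi M}f-e^{\mp i\pi N}\wt f.
\]
Solving for $f$ and $\wt f$ yields (\ref{con1}). The other two relations follow, since $\wt h_\pm=(-1)^ne^{\pm i\theta}h_\pm$.
\end{proof}

\section{Auxiliary functions}

All our formulas are invariant under complex conjugation. Unless the contrary is indicated, we therefore take $\im z\ge0$, use principal branches, and understand values on the real axis as limits from above. Let
\[
a:=\frac{1-\sqrt c}{1+\sqrt c},\qquad b:=\frac1a,\qquad s:=\frac{a+b}2=\frac{1+c}{1-c},\qquad \sigma:=\frac{b-a}2=\frac{2\sqrt c}{1-c},
\]
and define
\begin{equation}\label{phi}
\begin{aligned}
\chi&:=\arccosh\frac{sz-1}{\sigma z},&\quad \eta&:=\arccosh\frac{z-s}{\sigma},&\quad \phi&:=z\chi-\eta,&\quad w&:=\sqrt{z-a}\sqrt{z-b},\\
\wt\chi&:=\arccosh\frac{1-sz}{\sigma z},& \wt\eta&:=\arccosh\frac{s-z}{\sigma},& \wt\phi&:=z\wt\chi-\wt\eta,& \wt w&:=\sqrt{a-z}\sqrt{b-z}.
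\end{aligned}
\end{equation}
Powers of $w$ and $\wt w$ are taken factor by factor. From $\sinh\eta=z\sinh\chi=w/\sigma$ we get $\eta'=z\chi'=1/w$, so that $\phi'=\chi$. Similarly $\wt\phi'=\wt\chi$. We also note that $\phi(b)=\wt\phi(a)=0$ and $\wt\phi(0)=-\chi(\infty)=\frac12\log c$. The elementary approximations will be
\[
E_\pm:=w^{-1/2}e^{\pm(n\phi-\beta\eta/2)}\qquad\mbox{and}\qquad
\wt E_\pm:=\wt w^{-1/2}e^{\pm(n\wt\phi-\beta\wt\eta/2)}.
\]
Since $\wt\chi=\chi-i\pi$, $\wt\eta=\eta-i\pi$ and $\wt w^{-1/2}=iw^{-1/2}$, they are related by
\begin{equation}\label{EE}
\wt E_\pm=ie^{\pm i\pi(N-M)}E_\pm .
\end{equation}

\begin{prop}\label{prop-phi}
\begin{enumerate}[\rm(i)]
\item If $z$ is bounded away from $[a,b]$, then $|\phi|\ge\kappa$ and $0\le\arg\phi\le3\pi/2-\kappa$ for some $\kappa>0$. If $\re z\le b$ and $z\notin[a,b]$, then $\re\phi<0$.
\item The functions $\eta/(z-b)^{1/2}$ and $\phi/(z-b)^{3/2}$ are analytic and positive on $(a,\infty)$. The functions $\wt\eta/(a-z)^{1/2}$ and $-\wt\phi/(a-z)^{3/2}$ are analytic and positive on $(0,b)$, and have positive limits as $z\to0$.
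\end{enumerate}
\end{prop}

\begin{proof}
For $\im z>0$ the point $(s-1/z)/\sigma$ lies in the upper half-plane, so $\chi$ lies in the open first quadrant. The quotient $\phi(z)/(z-b)$ is the mean of $\chi$ over the segment from $b$ to $z$. It therefore lies in the open first quadrant when $\im z>0$, and has positive real part for real $z\notin[a,b]$. It tends to $\chi(\infty)>0$ at infinity. This proves (i).

The functions $\chi$ and $\eta$ vanish at $b$ like positive multiples of $(z-b)^{1/2}$. They are positive on $(b,\infty)$ and positive multiples of $i$ on $(a,b)$. By the reflection principle, their quotients by $(z-b)^{1/2}$ are analytic and positive on $(a,\infty)$. Now integrate $\phi'=\chi$. The argument at $a$ is the same, and $\wt\phi$, $\wt\eta$ are continuous and nonzero at $0$.
\end{proof}

The Airy functions will have the arguments $F:=(\frac32n\phi)^{2/3}$ and $\wt F:=(-\frac32n\wt\phi)^{2/3}$, continued from their positive values on $(b,\infty)$ and $(0,a)$ respectively. Their coefficients will be
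\begin{equation}\label{PQ}
\begin{aligned}
P&:=2\sqrt\pi\,w^{-1/2}F^{1/4}\cosh(\beta\eta/2),&\qquad Q&:=-2\sqrt\pi\,w^{-1/2}F^{-1/4}\sinh(\beta\eta/2),\\
\wt P&:=2\sqrt\pi\,\wt w^{-1/2}\wt F^{1/4}\cosh(\beta\wt\eta/2),& \wt Q&:=2\sqrt\pi\,\wt w^{-1/2}\wt F^{-1/4}\sinh(\beta\wt\eta/2).
\end{aligned}
\end{equation}
By Proposition \ref{prop-phi}(ii), $F,P,Q$ are analytic near $[1,b]$, and $\wt F,\wt P,\wt Q$ are analytic near $(0,1]$ and continuous at $0$. The coefficients depend on $n$ only through a factor $n^{1/6}$ in $P,\wt P$ and a factor $n^{-1/6}$ in $Q,\wt Q$.

Next, let
\[
A_\pm(\zeta):=\tfrac12[\Bi(\zeta)\pm i\Ai(\zeta)]=e^{\pm i\pi/6}\Ai(e^{\pm2\pi i/3}\zeta);
\]
see \cite[(9.2.11)]{NIST}. Thus $i\Ai=A_+-A_-$, in parallel with (\ref{con1}). We say that a solution $A$ of Airy's equation has {\it type} $(\gamma,\pm)$ in an open sector if, with $\omega=\frac23\zeta^{3/2}$,
\[
2\sqrt\pi\,\zeta^{1/4}A(\zeta)=\gamma e^{\pm\omega}[1+O(1/\omega)],\qquad
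2\sqrt\pi\,\zeta^{-1/4}A'(\zeta)=\pm\gamma e^{\pm\omega}[1+O(1/\omega)]
\]
as $\zeta\to\infty$ in closed subsectors. The function $\Ai$ has type $(1,-)$ in $|\arg\zeta|<\pi$; see \cite[\S9.7(ii)]{NIST}. By rotation,
\begin{equation}\label{types}
A_\pm\ \mbox{ has type }\
\begin{cases}
(1,+)&\mbox{in }|\arg\zeta\pm2\pi/3|<\pi,\\
(\pm i,-)&\mbox{in }|\arg\zeta\mp4\pi/3|<\pi.
\end{cases}
\end{equation}
In particular, $\Bi=A_++A_-$ has type $(2,+)$ in $|\arg\zeta|<\pi/3$.

Finally, we need three quotients of the kind that occurs in Stirling's formula:
\begin{equation}\label{D}
D_R:=\frac{e^M\Gamma(x+1)}{\sqrt{2\pi}\,M^{x+1/2}},\qquad
D_L:=\frac{\sqrt{2\pi}\,e^M}{(-M)^{x+1/2}\,\Gamma(-x)},\qquad
\lambda:=\frac{2\pi M^{2M}e^{-2M}}{\Gamma(x+1)\Gamma(x+\beta)}.
\end{equation}
Set $D:=D_R$ for $\re z>0$ and $D:=D_L$ for $\re z<0$. Then $D\simeq1$ for $z$ bounded away from $0$. For $\re z\ge0$, the function $\lambda$ is bounded and nonzero, and $\lambda\simeq1$ away from $0$. The reflection formula for $\Gamma$ gives
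\[
\lambda=(1-e^{2i\theta})(1-e^{2i\theta+2\pi i\beta})\,
\frac{\Gamma(\beta/2-M)\Gamma(1-\beta/2-M)}{2\pi(-M)^{-2M}e^{2M}},
\]
and the last fraction is bounded for $\re M\le0$. Applying the reflection formula to $D_L$ as well, we obtain
\begin{equation}\label{reflect}
D_L=(1-e^{2i\theta})D_R\qquad\mbox{and}\qquad\lambda=O(|1-e^{2i\theta}|)\qquad\mbox{for }\re z\le0\le\im z.
\end{equation}
By (\ref{piF}), $\pi_n(x)=\Gamma(x+1)c^{-M/2}(\sigma/2)^Nu_0(c)$. We express $u_0(c)$ through $f$, and use $\Gamma(n+1)\Gamma(n+\beta)\simeq2\pi N^{2N}e^{-2N}$ and $N^Ne^{-N}\simeq n^Ne^{-n}$. The result, valid for all $z$, is
\begin{equation}\label{pif}
\pi_n(x)\simeq D_R\,G\,f,\qquad G:=n^n(\sigma/2)^{\beta/2}z^{(1-\beta)/2}e^{nv/2+nl/2},
\end{equation}
where $v:=-z\log c$ and $l:=2\log(\sigma/2)-2$.

\section{Construction of the approximations}

Equation (\ref{ode}) has the single turning point $t_0:=(1-y)^2/(1+y)^2$, and
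\begin{equation}\label{t0}
\rho^2=(1+y)^2\,\frac{t-t_0}{t-1},\qquad c-t_0=\frac{(1-c)(y-a)(b-y)}{(1+y)^2}.
\end{equation}
For $\alpha\in\{\pi,\pm\pi/3\}$, let $L_\alpha$ be the path $t=c+re^{i\alpha}$, $r\ge0$, which ends at the singular point $t_*=0$ if $\alpha=\pi$ and at $t_*=\infty$ otherwise. We call $y$ {\it admissible} for $L_\alpha$ if
\begin{equation}\label{adm}
t_0\ne c\qquad\mbox{and}\qquad\big|\arg\big[(c-t_0)e^{-i\alpha}\big]\big|\le7\pi/8 .
\end{equation}
In that case $t_0$ is not on the closure of $L_\alpha$.

\begin{lem}\label{lem-LG}
There is a compact neighborhood $U$ of $[0,b]$ with the following property. Let $y\in U$ be admissible for $L_\alpha$. Choose the branch of $\rho$ on $L_\alpha$ so that $\rho_*:=\rho(t_*)$ satisfies $\re(\rho_*\tau)\to-\infty$ as $t\to t_*$, and normalize $\xi:=\int\rho\,d\tau$ by $\xi-\rho_*\tau\to0$ there. Then the solution of {\rm(\ref{ode})} with $u\sim e^{N\rho_*\tau}$ at $t_*$ satisfies
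\begin{equation}\label{LG}
u(c)\simeq[\rho_*/\rho(c)]^{1/2}\,e^{N\xi(c)},
\end{equation}
uniformly for $y$ bounded away from $a$ and $b$. The square root is continued from the value $1$ at $t_*$.
\end{lem}

\begin{proof}
We first show that $\re\xi$ is monotone on $L_\alpha$. Since $e^{3i\alpha}=-1$,
\begin{equation}\label{mono}
\Big(2\frac{d\xi}{dr}\Big)^2=(1+y)^2\,\frac{e^{2i\alpha}}{t^2}\,\frac{t-t_0}{t-1}
=\frac{(1+y)^2}{t^2(1-t)}\,\big[r+(c-t_0)e^{-i\alpha}\big],
\end{equation}
and it suffices that this quantity avoid $(-\infty,0]$. The bracket has argument at most $7\pi/8$ in modulus. If $U$ and $r_0>0$ are small, the factor before it has argument less than $\pi/8$ in modulus on all of $L_\pi$, and on $L_{\pm\pi/3}$ for $r\le r_0$.

By symmetry, there remains the case $\alpha=\pi/3$, $r\ge r_0$. If $y\in[0,b]$, then $t_0\in[0,1]$, and the argument of (\ref{mono}) is
\[
2(\pi/3-\arg t)-[\arg(t-1)-\arg(t-t_0)].
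\]
This is the difference of two numbers in $[0,\pi)$, so it lies in $(-\pi,\pi)$. The product of (\ref{mono}) and $r^2$ is continuous up to $r=\infty$, where it equals $(1+y)^2$. By compactness it avoids $(-\infty,0]$ for all $r\ge r_0$ and all $y$ near $[0,b]$. Thus $\re\xi$ increases from $t_*$ to $c$ in every case.

The rest is the usual Liouville--Green argument \cite[Chapter 6]{Ol}. The function $\rho^{-1/2}e^{N\xi}k$ solves (\ref{ode}) provided that
\[
k(t)=1+\frac1{2N}\int_{t_*}^{t}\big[1-e^{2N(\xi(t')-\xi(t))}\big]\Psi(t')k(t')\,\frac{dt'}{2t'},\qquad
\Psi:=\frac g\rho-\rho^{-1/2}\frac{d^2}{d\tau^2}\rho^{-1/2}.
\]
By monotonicity the bracket has modulus at most $2$. Iteration therefore gives a solution with $k\to1$ at $t_*$ and $|k-1|\le e^{V/N}-1$, where $V:=\int_{L_\alpha}|\Psi\,d\tau|$. Now $\Psi=O(t)$ at $0$ and $\Psi=O(1/t)$ at $\infty$, and $y$ ranges over a compact set on which $\rho$ does not vanish on the closed path. Hence $V$ is bounded. Since a recessive solution is determined by its behavior at $t_*$, (\ref{LG}) follows.
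\end{proof}

Fix a small $\delta>0$ and a number $\ve\in(0,\delta]$. We use the two rectangles
\[
R:=\{0\le\re z\le1,\ |\im z|\le\delta\},\qquad
\Omega:=\{-\delta\le\re z\le b+\delta,\ |\im z|\le\delta\}\subset U,
\]
and the set $\Omega^*:=\{z\in\Omega:\ \im z\ge0,\ |z-a|\ge\delta,\ |z-b|\ge\delta\}$.

\begin{prop}\label{prop-exp}
For $z\in\Omega^*$, we have
\begin{align*}
&h_+\simeq iE_-,\quad \wt h_+\simeq\wt E_-&&\mbox{if }\re z\le b;&\qquad &f\simeq E_-&&\mbox{if }\re z\ge b;\\
&h_-\simeq E_+,\quad \wt h_-\simeq-i\wt E_+&&\mbox{if }\re z\ge a;& &\wt f\simeq\lambda\wt E_+&&\mbox{if }\re z\le a.
\end{align*}
\end{prop}

\begin{proof}
By (\ref{t0}) and $y=z+O(1/n)$,
\[
\arg(c-t_0)=\arg(z-a)+\arg(b-z)+O(\delta)+O(1/n).
\]
Up to such errors, this angle lies in $[-\pi/2,\pi]$ if $\re z\le b$, in $[-\pi,\pi/2]$ if $\re z\ge a$, and within $\pi/2$ of $\pm\pi$ if $\re z\notin(a,b)$. As $5\pi/6<7\pi/8$, the point $y$ is then admissible for $L_{\pi/3}$, $L_{-\pi/3}$ and $L_\pi$, respectively. So Lemma \ref{lem-LG} applies in the stated ranges to $\Gamma(M+N+1)u_\pm$, $\Gamma(N-M+1)\wt u_0$ and $\Gamma(M-N+1)u_0$, with $\rho_*=-1-y$, $1-y$ and $y-1$.

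The right side of (\ref{LG}) is analytic in $y$ as long as $t_0$ stays off the path, so it is enough to evaluate it on a real interval. Let $0<y<a$. Put $s_t:=(1+t)/(1-t)$, take $\rho=(1+y^2-2ys_t)^{1/2}>0$ for $t\le c$, and consider
\[
\psi(t):=(1-y)\tau+y\log\frac{(1-t)(1-ys_t+\rho)}{2y}-\log\frac{(1-t)(s_t-y+\rho)}{2}.
\]
For $0<t\le c$ this is $\wt\phi(y)$ with $c$ replaced by $t$. After that replacement, (\ref{phi}) reads $\cosh\wt\eta=\cosh\tau+y\sinh\tau$ and $y\cosh\wt\chi=-\sinh\tau-y\cosh\tau$. Hence $\rho\,\partial_\tau\wt\eta=ys_t-1$ and $\rho\,\partial_\tau\wt\chi=y-s_t$, and so $d\psi/d\tau=\rho$.

Both logarithms remain real for $t\le0$, because there $|s_t|\le1$ and $\rho^2=(s_t-y)^2+1-s_t^2$. Letting $t\to0$, and then $t\to-\infty\pm i0$, we find
\begin{align*}
\psi&=(1-y)\tau-(1-y)\log(1-y)-y\log y+o(1),\\
\psi&=(1+y)\tau+(1+y)\log(1+y)-y\log y\mp i\pi y+o(1).
\end{align*}
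The second formula holds along $L_{\pm\pi/3}$ too, since $\rho=1+y+O(1/t)$ in both half-planes. Up to the constants just found, $\xi=\psi$ on $L_\pi$ and $\xi=-\psi$ on $L_{\pm\pi/3}$. Thus (\ref{LG}) becomes
\begin{align*}
\Gamma(N-M+1)\,\wt u_0(c)&\simeq(1-y)^{N-M+1/2}\,y^{M}\,\wt w(y)^{-1/2}e^{N\wt\phi(y)},\\
\Gamma(M+N+1)\,u_\pm(c)&\simeq(1+y)^{M+N+1/2}\,y^{-M}e^{\mp i\pi M}\,\wt w(y)^{-1/2}e^{-N\wt\phi(y)},\\
\Gamma(M-N+1)\,u_0(c)&\simeq(y-1)^{M-N+1/2}\,y^{-M}\,w(y)^{-1/2}e^{-N\phi(y)}.
\end{align*}
The third line, for $y>b$, is the first with $M$ and $N$ interchanged, since $y\wt\phi(1/y)=-\phi(y)$ and $y\wt w(1/y)=w(y)$.

For $\wt u_0$, $u_+$ and $u_0$, we continue the right sides within the upper half of $\Omega$. For $u_-$, the admissible route passes below $a$ and then crosses $(a,b)$ upward. By Proposition \ref{prop-phi}(ii), this turns $\wt w^{-1/2}e^{-N\wt\phi}$ into $-i\wt w^{-1/2}e^{N\wt\phi}$. Stirling's formula for the gamma functions on the left, together with (\ref{fh}), now gives
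\[
\wt f\simeq\lambda\wt w^{-1/2}e^{N\wt\phi},\quad
\wt h_+\simeq\wt w^{-1/2}e^{-N\wt\phi},\quad
\wt h_-\simeq-i\wt w^{-1/2}e^{N\wt\phi},\quad
f\simeq w^{-1/2}e^{-N\phi},
\]
with $w,\wt w,\phi,\wt\phi$ evaluated at $y$. Since $\partial_\nu[\nu\phi(M/\nu)]=-\eta(M/\nu)$ and $\eta'=1/w$ is bounded, integration over $n\le\nu\le N$ yields
\[
N\phi(y)=n\phi(z)-\beta\eta(z)/2+O(1/n).
\]
Also $w(y)\simeq w(z)$, and both statements hold with tildes. This proves four of the six formulas. Those for $h_\pm$ follow from (\ref{EE}).
\end{proof}

The Airy functions now enter through linear algebra.

\begin{lem}\label{lem-Airy}
For $z\in\Omega$ with $\re z\ge1$, we have
\begin{equation}\label{pq}
h_\pm=pA_\pm(F)+qA_\pm'(F),\qquad\mbox{where}\quad p=P+O(n^{-5/6}),\quad q=Q+O(n^{-7/6}).
\end{equation}
For $z\in R$ with $|z|\ge\ve$, the same holds with tildes on $h_\pm,p,q,F,P,Q$.
\end{lem}

\begin{proof}
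The Wronskian of $A_+$ and $A_-$ is a nonzero constant, so the two equations in (\ref{pq}) define $p$ and $q$. These functions are analytic in $|z-b|\le\delta$ and take conjugate values at conjugate points. Subtracting the two equations and using (\ref{con1}), we get a third one,
\begin{equation}\label{third}
f=p\Ai(F)+q\Ai'(F).
\end{equation}
The same applies with tildes, and with $a$ in place of $b$.

Let $z\in\Omega^*$. By Proposition \ref{prop-phi}(ii), $\arg F-\arg(z-b)$ and $\arg\wt F-\arg(a-z)$ tend to zero with $\delta$ in the respective regions. We select two of the three equations according to the following table, in which the angles are correct up to this small error and the types come from (\ref{types}).
\[
\begin{array}{c|c|c|c}
\mbox{range}&\mbox{angle}&\mbox{equations for}&\mbox{types of the Airy functions}\\ \hline
\re z\ge b&\arg F\in[0,\pi/2]&h_-,\ f&(1,+),\ (1,-)\\
1\le\re z\le b&\arg F\in[\pi/2,\pi]&h_-,\ h_+&(1,+),\ (i,-)\\
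a\le\re z\le1&\arg\wt F\in[-\pi,-\pi/2]&\wt h_+,\ \wt h_-&(1,+),\ (-i,-)\\
0\le\re z\le a&\arg\wt F\in[-\pi/2,0]&\wt h_+,\ \wt f&(1,+),\ (1,-)
\end{array}
\]
In each selected equation, the constant $\gamma$ and the exponential $e^{\pm\omega}$ are the same as in Proposition \ref{prop-exp}, and cancel; in the last row we use $\lambda\simeq1$. In the first two rows, what remains is
\begin{equation}\label{system}
pF^{-1/4}[1+O(1/n)]\pm qF^{1/4}[1+O(1/n)]=2\sqrt\pi\,w^{-1/2}e^{\mp\beta\eta/2}.
\end{equation}
In the last two rows we get the same system with tildes, with right side $2\sqrt\pi\,\wt w^{-1/2}e^{\pm\beta\wt\eta/2}$. The right sides are bounded. Solving the system and comparing with (\ref{PQ}) gives the estimates in (\ref{pq}) for $z\in\Omega^*$, and by symmetry at the conjugate points.

In particular, the estimates hold on the circles $|z-b|=\delta$ and $|z-a|=\delta$. Since $p-P$ and $q-Q$ are analytic inside the first circle, and $\wt p-\wt P$ and $\wt q-\wt Q$ inside the second, the maximum modulus principle completes the proof.
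\end{proof}

\section{Main results}

Recall that $\theta=n\pi z-\beta\pi/2$, and that $P,Q,\wt P,\wt Q$, $D$, $\lambda$ and $G$ are defined in (\ref{PQ}), (\ref{D}) and (\ref{pif}).

\begin{thm}\label{main}
Let $0<c<1$ and $1\le\beta<2$. Let $\delta>0$ be sufficiently small and $0<\ve\le\delta$. Then, as $n\to\infty$,
\begin{equation}\label{out}
\pi_n(nz-\beta/2)=DG\,\big\{P\Ai(F)+Q\Ai'(F)\big\}\,[1+O(1/n)]
\end{equation}
outside the rectangle $R$, and
\begin{equation}\label{in}
\begin{split}
\pi_n(nz-\beta/2)=(-1)^nDG\,\big\{&\wt P\,[\cos\theta\Ai(\wt F)-\sin\theta\Bi(\wt F)]\\
&+\wt Q\,[\cos\theta\Ai'(\wt F)-\sin\theta\Bi'(\wt F)]\big\}\,[1+O(1/n)]
\end{split}
\end{equation}
inside $R$. On the boundary of $R$, both formulas hold as one-sided limits. The errors are uniform in $z$, in the following sense.
\begin{enumerate}[\rm(i)]
\item For $z$ bounded away from $[0,b]$, and in {\rm(\ref{out})} for all $z$ with $\re z\le0$, the term $O(1/n)$ is a true relative error.
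\item In the region of the zeros, that is, for $z\in\Omega$ with $\re z\ge1$ in {\rm(\ref{out})} and for $z\in R$ in {\rm(\ref{in})}, the error is carried by the coefficients. The formulas are exact, without their last factor, when $P,\wt P$ are changed by $n^{1/6}O(1/n)$ and $Q,\wt Q$ by $n^{-1/6}O(1/n)$. At those points where both $|z|<\ve$ and $|\sin\theta|<c^{n/2}$, one has to read $\lambda\cos\theta$ for $\cos\theta$.
\end{enumerate}
\end{thm}

\begin{proof}
We begin with (ii). In view of (\ref{pif}), formula (\ref{out}) is just (\ref{third}). For $z\in R$ with $|z|\ge\ve$, Lemma \ref{lem-Airy} gives
\begin{equation}\label{AiBi}
\wt f=\wt p\Ai(\wt F)+\wt q\Ai'(\wt F),\qquad \wt h_++\wt h_-=\wt p\Bi(\wt F)+\wt q\Bi'(\wt F),
\end{equation}
and (\ref{in}) follows from (\ref{con2}).

For $z\in R$ with $|z|<\ve$, we have $\re\wt\phi\le\frac13\log c$, and $\lambda$ is bounded. Proposition \ref{prop-exp} then shows that
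\[
\wt f/\lambda\simeq\wt E_+\qquad\mbox{and}\qquad\wt h_++\wt h_-=2\wt h_+-i\wt f\simeq2\wt E_- .
\]
Here we define $\wt p$ and $\wt q$ by (\ref{AiBi}) with $\wt f/\lambda$ in place of $\wt f$. As $\Ai$ and $\Bi$ have types $(1,-)$ and $(2,+)$, we again obtain the tilde version of (\ref{system}), and with it the same estimates for $\wt p$ and $\wt q$. Now (\ref{con2}) gives (\ref{in}) with $\lambda\cos\theta$ for $\cos\theta$. The quotients $\Ai(\wt F)/\Bi(\wt F)$ and $\Ai'(\wt F)/\Bi'(\wt F)$ are $O(c^{2n/3})$. So if $|\sin\theta|\ge c^{n/2}$, omitting $\lambda$ changes each square bracket only by a factor $1+O(c^{n/6})$. This proves (ii).

To prove (i), we show that
\begin{equation}\label{outer}
\pi_n(nz-\beta/2)\simeq DGE_-
\end{equation}
for $z\notin\Omega$ and for $\re z\le0$. First let $z\in\Omega^*$, with $z\in\partial\Omega$ or $\re z\le0$. On this compact set, $E_+/E_-$ is exponentially small where $\re z\le b$, by Proposition \ref{prop-phi}(i). If $\re z\ge a$, Proposition \ref{prop-exp} and (\ref{con1}) therefore give $f\simeq E_-$. If $\re z\le a$, the same proposition, (\ref{con3}) and (\ref{EE}) give
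\[
f=(1-e^{2i\theta})E_-[1+O(1/n)]+O(|\lambda E_+|).
\]
For $\re z\le0$ this means $D_Rf\simeq D_LE_-$, by (\ref{reflect}). For $\re z\ge0$ we have $\im z=\delta$, so $e^{2i\theta}$ is exponentially small and $f\simeq E_-$. In each case (\ref{outer}) follows from (\ref{pif}).

Up to a constant factor, $GE_-$ equals
\[
e^{nz[\chi(\infty)-\chi(z)]}\;e^{n\eta}\,(e^\eta/z)^{\beta/2}\,(z/w)^{1/2},\qquad e^\eta=(z-s+w)/\sigma .
\]
On the simply connected domain $\overline{\mathbb C}\setminus[0,b]$, the functions $\chi$, $e^\eta/z$ and $z/w$ are analytic, and the last two have no zeros. Hence $\pi_n(nz-\beta/2)/(GE_-)$ is analytic there, infinity included. We have just seen that it equals $1+O(1/n)$ on $\partial\Omega$, since $D\simeq1$ away from the origin. By the maximum modulus principle, the same holds everywhere outside $\Omega$. This proves (\ref{outer}).

By Proposition \ref{prop-phi}(i) and $\re\eta\ge0$, we have $P\Ai(F)+Q\Ai'(F)\simeq E_-$ for $z$ bounded away from $[a,b]$. Thus (\ref{outer}) is (\ref{out}). The argument applies with any smaller value of $\delta$, so (i) is proved for (\ref{out}).

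Finally, let $z\in R$ with $\im z$ bounded below by a positive constant. For fixed $\theta$, put
\[
C:=\cos\theta\Ai-\sin\theta\Bi=e^{i\theta}\Ai-2\sin\theta\,A_+=ie^{i\theta}A_--ie^{-i\theta}A_+ .
\]
Use the second expression for $\re z\le a$ and the third for $\re z\ge a$. At $\wt F$, the term without $A_+$ is smaller than the term with $A_+$ by a factor $O(|e^{2n\phi}|)$. Hence $C'(\wt F)\simeq\wt F^{1/2}C(\wt F)$, and the expression in braces in (\ref{in}) is $\simeq2\sqrt\pi\,\wt w^{-1/2}e^{\beta\wt\eta/2}\wt F^{1/4}C(\wt F)$. The errors in (ii) are $O(1/n)$ times this quantity, which proves (i) for (\ref{in}).

Each formula has been established up to the boundary of $R$, so the statement about one-sided limits is included.
\end{proof}

\begin{rem}
We have
\[
\Big(\frac{\sqrt{z-a}\pm\sqrt{z-b}}2\Big)^2=\frac\sigma2e^{\pm\eta},\qquad
\Big(\frac{\sqrt{b-z}\pm\sqrt{a-z}}2\Big)^2=\frac\sigma2e^{\pm\wt\eta},
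\]
and $\phi,\wt\phi,F,\wt F,D,v,l$ are the quantities so named in \cite{WW}. Thus (\ref{out}) and (\ref{in}) agree term by term with (5.1) and (5.2) of that paper. A true relative error in the region of the zeros would require both sides to have exactly the same zeros. The reading in (ii) is also the one that the Riemann--Hilbert method provides, since there a matrix $I+O(1/n)$ multiplies the parametrix from the left.
\end{rem}

\begin{rem}
The factor $\lambda$ occurs in \cite{WW} as $D^{-2}W^{-1}$, and is replaced by $1$ in the last step of the proof. Theorem \ref{main} justifies this everywhere except in exponentially small neighborhoods of the nodes with $|z|<\ve$, where $\ve$ is as small as we please. The exception cannot be removed. At the node $x=0$ we have $\sin\theta=0$, and the ratio of $\pi_n(0)$ to the unmodified main term of (\ref{in}) tends to $\lambda=2\pi(\beta/2)^\beta e^{-\beta}/\Gamma(\beta)$. For $\beta=1$ this limit is $\pi/e$.
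\end{rem}

\end{document}
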